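\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\chiD}{\chi'_{\mathrm D}}
\newcommand{\chl}{\mathrm{ch}'_{\mathrm D}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\begin{document}

\title{List $D$-colorings in the plane and on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the list version of Wang's planar $D$-coloring conjecture. A $D$-coloring is a proper
edge coloring that repeats no color on any copy of $K_4$ minus an edge. We show that a planar graph
of maximum degree $\Delta$ has a $D$-coloring from arbitrary lists of size $9$ if $\Delta\le4$, of
size $10$ if $\Delta=5$, and of size $2\Delta-1$ if $\Delta\ge6$. This strengthens a theorem of
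Verma and answers a question left open in his paper. The proof needs no computer. On a surface of
Euler genus $g$ we show that lists of size $\max\{2\Delta-1,6g+9\}$ suffice once this number
exceeds an absolute constant. This is best possible for $\Delta\ge2g+4$, even for ordinary
colorings.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{diamond} is a copy of $K_4$ with one edge removed. A proper edge coloring is a
\emph{$D$-coloring} if no diamond subgraph, induced or not, has two edges of the same color. Let
$\chiD(G)$ be the smallest number of colors for which $G$ has a $D$-coloring, and let $\chl(G)$ be
the smallest $k$ such that $G$ has a $D$-coloring from every assignment of lists of size $k$ to
its edges. Clearly $\chiD(G)\le\chl(G)$.

Wang \cite{Wang} defined $\chiD$ and conjectured that a planar graph of maximum degree $\Delta$
needs at most $9$, $10$ or $2\Delta-1$ colors according as $\Delta=4$, $\Delta=5$ or
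$\Delta\ge6$. Hu, Kong and Wang \cite{HKW} confirmed this for $\Delta\le5$ and $\Delta\ge33$.
Verma \cite{Verma} proved it for all $\Delta\ge6$, with a computer check of $1{,}292$
configurations for $\Delta=6$. Several steps of his proof need a common palette. He left the list
version open, and he noted that his argument does not extend to other surfaces
\cite[Section~8]{Verma}. We settle the list version in full.

\begin{theorem}\label{thm:main}
Let $D\ge4$ be an integer. Every planar graph $G$ with $\Delta(G)\le D$ satisfies
\[
 \chl(G)\le\max\{2D-1,\,D+5\}.
\]
\end{theorem}

The bound equals $9$ for $D=4$, $10$ for $D=5$, and $2D-1$ for $D\ge6$. Wang's examples show that
it is attained by $\chiD$: they are the joins $K_2+P_3$, $K_2+P_4$ and $K_2+\overline{K_{D-1}}$.
The reductions in \cite{HKW} for $D\le5$ are for the most part list arguments already, so the new
content of Theorem~\ref{thm:main} lies in the range $D\ge6$.

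On other surfaces, the greedy bound $d\Delta$ for $d$-degenerate graphs \cite{HKW2} gives a
multiple of $\Delta$ that grows with the genus. In fact the genus does not affect the dependence
on $\Delta$.

\begin{theorem}\label{thm:surf}
There is an absolute constant $k_0$ such that every graph $G$ embeddable in a surface of Euler
genus $g$ satisfies
\[
 \chl(G)\le\max\{2\Delta(G)-1,\ 6g+9,\ k_0\}.
\]
\end{theorem}

\begin{corollary}\label{cor:exact}
Fix a surface of Euler genus $g$ and an integer $D\ge2g+4$, and suppose that
$k=\max\{2D-1,6g+9\}$ is at least $k_0$. Among the graphs of maximum degree at most $D$ that embed
in this surface, the largest value of $\chiD$ and the largest value of $\chl$ both equal $k$.
\end{corollary}

\begin{proof}
The planar graph $K_2+\overline{K_{D-1}}$ needs $2D-1$ colors. By Ringel's genus formulas
\cite{Ringel1,Ringel2}, $K_{3,2g+2}$ embeds in every surface of Euler genus $g$. Drawing three new
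edges along the three paths of length two through one vertex of degree three gives an embedding of
$K_3+\overline{K_{2g+2}}$. This graph has maximum degree $2g+4$, and any two of its $6g+9$ edges
are incident or lie in a diamond. Theorem~\ref{thm:surf} gives the upper bound.
\end{proof}

Thus, for large $g$, the bound $2D-1$ holds for all $D\ge3g+5$ and fails for $D=3g+4$.

\subsection*{Overview}

We work with a minimal uncolorable set of edges. In the plane we follow \cite{HKW,Verma} in
passing to the inside of an innermost triangle. Since list colorings cannot be glued by permuting
colors, we do not have $3$-connectivity or minimum degree four. We therefore take a triangle that
is innermost among those enclosing \emph{two} vertices. If there is a vertex of degree three
inside, then the inside is the end of a copy of $K_2+\overline{K_{D-1}}$
(Section~\ref{sec:min}). An extremal choice rules this out (Section~\ref{sec:proof}).

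Otherwise Euler's formula leads to a vertex of degree four or five, or to one of three rigid
configurations (Section~\ref{sec:disk}). Uncoloring the wheel around such a vertex is an idea of
\cite{HKW}, and Verma showed by an example that it is not enough for $D=6$. We also uncolor an
\emph{ear}, the two outer sides of a triangle on the rim, and at most two further edges. The
resulting list-coloring problems are solved by hand in Section~\ref{sec:wheels}.

Section~\ref{sec:surf} proves Theorem~\ref{thm:surf} and depends only on
Section~\ref{sec:prelim}. It shows by counting that three vertices cover a minimal uncolorable
set.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We write $N[v]=N(v)\cup\{v\}$ and $d_A(v)=|N(v)\cap A|$. For a
vertex set $C$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$. The number of
triangles of $G$ containing an edge $e$ is $c(e)$. A \emph{three-vertex} is a vertex of degree
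three, and so on.

\subsection{Conflicts and critical sets}

As in \cite{HKW,Verma}, two distinct edges \emph{see} each other if they share an end or lie in a
common diamond. In the second case, if they are disjoint, they are \emph{partners}. This relation
defines the \emph{conflict graph} on $E(G)$, whose proper colorings are the $D$-colorings of $G$.

\begin{lemma}[cf.\ {\cite[Lemma~2.1]{Verma}}]\label{lem:partner}
Two disjoint edges are partners if and only if at least three of the four pairs joining their ends
are edges. Equivalently, the partners of $uv$ are the edges $tq$ disjoint from $uv$ with
$t\in N(u)\cap N(v)$ and $q\in N(u)\cup N(v)$. A given $t$ accounts for at most
$c(ut)+c(vt)-2$ of them.
\end{lemma}

\begin{proof}
A diamond through two disjoint edges consists of them and three of the four pairs. For a given
$t$, the vertex $q$ is a common neighbor of $u,t$ other than $v$, or of $v,t$ other than $u$.
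\end{proof}

Suppose that $G$ has no $D$-coloring from lists $L$ of size $k$. Let $F\subseteq E(G)$ be minimal
such that the conflict graph on $F$ is not $L$-colorable. Conflicts are always computed in $G$,
and by Lemma~\ref{lem:partner} they do not change on $F$ when we delete the vertices that meet no
edge of $F$. After this deletion we call $(G,F)$ \emph{$k$-critical}, and we call the edges outside
$F$ \emph{free}. Then:
\begin{itemize}
\item every edge of $F$ sees at least $k$ edges of $F$;
\item no vertex has all its edges free.
\end{itemize}

Let $U\subseteq E(G)$ meet $F$. To \emph{uncolor} $U$ is to fix an $L$-coloring of $F\setminus U$
and to remove from the list of each $e\in U$ the colors of the colored edges that it sees. If $e$
sees at most $m$ edges of $F\setminus U$, at least $k-m$ colors remain. The conflict graph on $U$
is not colorable from the remaining lists, so producing such a coloring is a contradiction. Note
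that $U$ meets $F$ whenever it contains all edges at some vertex.

\subsection{List-coloring tools}

Whenever we color a vertex of a graph with lists, we remove its color from the lists of its
neighbors. We use Hall's theorem \cite{Hall} freely: lists have distinct representatives if any
$j$ of them contain at least $j$ colors together. In particular, a clique is colorable if its
sorted list sizes are at least $1,2,3,\dots$.

\begin{lemma}[Erd\H os, Rubin and Taylor \cite{ERT}]\label{lem:ert}
Even cycles are colorable from lists of size two. A graph whose vertices can be partitioned into
at most $k$ independent sets of size at most two is colorable from lists of size $k$.
\end{lemma}

The \emph{graph polynomial} of $H$ has a variable $X_v$ for each vertex and is the product of
$X_u-X_v$ over the edges $uv$. It is defined up to sign.

\begin{lemma}[Alon and Tarsi \cite{AT}]\label{lem:cn}
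If $\prod_vX_v^{t_v}$ has a nonzero coefficient in the graph polynomial of $H$, then $H$ is
colorable from any lists with $|L(v)|>t_v$ for all $v$.
\end{lemma}

\begin{lemma}\label{lem:choice}
Let $H$ be a graph with nonempty lists $L$.
\begin{enumerate}
\item If $p,p'$ are nonadjacent and $M$ is a set of fewer than $|L(p)|+|L(p')|$ colors, then $p$
and $p'$ can be colored using at most one color of $M$.
\item If $|L(p)|\ge2$, $|L(s)|>m$, $|L(s')|\ge m$, and $p$ is not adjacent to $s'$, then $p$ can
be colored so that $s$ and $s'$ together keep more than $m$ colors.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) the two lists share a color, or one of them has a color outside $M$. In (ii) we may assume
$|L(s')|=m$. Fix a color in $L(s)\setminus L(s')$ and avoid it on $p$.
\end{proof}

\section{Four list-coloring lemmas}\label{sec:wheels}

For $n\in\{4,5\}$, let $H_n$ have vertices $s_i$ (\emph{spokes}) and $e_i$ (the \emph{rim}) for
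$i\in\mathbb Z/n$. The spokes form a clique, and $e_i$ is adjacent to $e_{i-1},e_{i+1}$ and to
$s_{i-1},s_i,s_{i+1},s_{i+2}$. This is the conflict graph of a wheel. Let $H_n^+$ arise from $H_n$
by adding two adjacent vertices $a,b$ (the \emph{ear}), with
\[
 a\ \text{adjacent to}\ s_1,s_2,e_1,e_0,\qquad b\ \text{adjacent to}\ s_1,s_2,e_1,e_2 .
\]
The lists of $s_i,e_i,a,b$ are called $S_i,R_i,A,B$. Lists on $H_n^+$ are \emph{standard} if
$|A|,|B|\ge2$, each spoke has at least $6+j$ colors, and each rim vertex has at least $3+j$ colors,
where $j$ is the number of its neighbors in $\{a,b\}$.

\begin{lemma}\label{lem:H4}
Suppose that $|S_i|\ge6$ and $|R_i|\ge2$ for all $i$. Put $\sigma=|\bigcup_iS_i|$ and
$\rho=|R_0|+|R_2|$. Then $H_4$ is colorable if
\begin{enumerate}
\item $\sigma,\rho\ge7$ and $\sigma+\rho\ge15$, or
\item $|R_i|\ge4$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
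Suppose that two opposite rim lists share a color. Use it on both vertices and color the other
two rim vertices. Every spoke keeps three colors, so it suffices that the spokes keep four colors
together. In (i) this follows from $\sigma\ge7$. In (ii), before the last two rim vertices are
colored, they have three colors each and $s_0$ has five; apply Lemma~\ref{lem:choice}(i) to five
colors of $s_0$.

Now let opposite rim lists be disjoint. We check Hall's condition for all eight lists. A set of at
most six vertices satisfies it if it contains a spoke. So does a set of rim vertices, as any three
of them include an opposite pair. In (ii), a set of seven or eight vertices contains an opposite
pair and so has eight colors. In (i), a set of seven contains all spokes or both of $e_0,e_2$, and
the whole set has at least $\max\{\sigma,\rho\}\ge8$ colors.
\end{proof}

\begin{lemma}\label{lem:H4ear}
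The graph $H_4^+$ is colorable from standard lists that satisfy
\begin{equation}\label{eq:extra}
 |S_1\cup S_2|\ge9\qquad\text{and}\qquad|S_0\cup S_3|+|R_0|+|R_2|\ge15 .
\end{equation}
\end{lemma}

\begin{proof}
Let $H'=H_4^+-\{s_1,s_2\}$. It can be colored greedily in the following order:
\[
\begin{array}{c|cccccccc}
 &b&a&e_3&e_0&e_2&e_1&s_0&s_3\\ \hline
 \text{list size at least}&2&2&3&4&4&5&6&6\\
 \text{earlier neighbors}&0&1&0&2&2&4&4&5
\end{array}
\]

Suppose that two nonadjacent vertices of $H'$ share a color $\gamma$. By the symmetry exchanging
$a$ and $b$, we may assume that one of them is $a$, or that they are opposite rim vertices. In the
latter case we may assume $\gamma\notin A$, since otherwise we can use $\{a,e_2\}$ or $\{a,e_3\}$
instead. Give both vertices the color $\gamma$, and color the others in the order above. Each
vertex has at most one additional color to avoid, namely $\gamma$. The vertices
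$b,e_3,e_0,e_2,s_0$ have a color to spare, and $s_3$ comes after all its neighbors. The vertex $a$
is precolored or lacks $\gamma$, and $e_1$ is precolored or has an earlier neighbor of color
$\gamma$. So $H'$ is colored with at most seven colors. Then $s_1$ and $s_2$ keep a color each and
two colors together, and we are done.

We may therefore assume that nonadjacent vertices of $H'$ have disjoint lists. As $H'$ is
colorable, its lists have distinct representatives. Suppose that a set $J$ violates Hall's
condition in $H_4^+$. It contains $s_1$ or $s_2$, so $|J|\ge9$, and if $|J|=9$ it does not contain
both. Hence $J\supseteq V(H')$, and the union $W$ of the lists of $H'$ has at most nine colors.
But $S_0\cup S_3$ is disjoint from $A\cup B$, and $R_0$, $R_2$, $A\cap B$ are pairwise disjoint.
Thus
\[
 2|W|\ge|S_0\cup S_3|+|A\cup B|+|R_0|+|R_2|+|A\cap B|\ge15+4,
\]
a contradiction. So all ten lists have distinct representatives.
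\end{proof}

The first part of the next lemma also follows from a computer calculation in \cite{HKW}.

\begin{lemma}\label{lem:H5}
\leavevmode
\begin{enumerate}
\item $H_5$ is colorable if $|S_i|\ge6$ and $|R_i|\ge3$ for all $i$, and $|R_i|\ge4$ for some $i$.
\item $H_5^+$ is colorable from standard lists.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $e_j$ the variable $Y_j$, and give $s_{j+3}$, the only spoke not adjacent to $e_j$, the
variable $X_j$. With $q_j(X)=\prod_{i\ne j}(X-Y_i)$, the graph polynomial of $H_5$ is
\[
 \det\bigl(X_j^m\,q_j(X_j)\bigr)_{0\le j,m\le4}\ \cdot\prod_{j\in\mathbb Z/5}(Y_j-Y_{j+1}).
\]
Put $M=X_0^4X_1^5X_2^5X_3^5X_4^5\prod_jY_j^2$, and let $\kappa_j$ be the coefficient of $MY_j$. We
claim that $\kappa_0=0$ and $\kappa_2=\pm1$.

We extract the powers of the $X_j$ from the determinant row by row. The column $m=0$ becomes
$(1,0,0,0,0)^{\mathsf T}$, which leaves $\det([X^{5-m}]q_j)_{1\le j,m\le4}$. Since $q_j$ is the
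quotient of $\prod_i(X-Y_i)$ by $X-Y_j$, the entry $[X^{5-m}]q_j$ equals $Y_j^{m-1}$ plus a
combination of lower powers of $Y_j$ whose coefficients do not depend on $j$. Column operations
therefore turn this determinant into the Vandermonde determinant $V$ of $Y_1,\dots,Y_4$.

As $Y_0$ does not occur in $V$, we get $\kappa_0=0$. For $\kappa_2$, both rim factors containing
$Y_0$ must supply $Y_0$. Every monomial of $V$ contains a cube, which must be $Y_2^3$. Hence
$Y_1-Y_2$ supplies $Y_1$ and $Y_2-Y_3$ supplies $Y_3$. The factor $Y_3-Y_4$ must then supply $Y_3$,
because $Y_1Y_2^3Y_4^2$ occurs in $V$ and $Y_1Y_2^3Y_3Y_4$ does not. This proves the claim.
Part (i) follows from Lemma~\ref{lem:cn}, after a rotation that makes $|R_2|\ge4$.

For (ii), give $a,b$ the variables $\alpha,\beta$. Let $N_a,N_b$ be the sets of variables of their
neighbors in $H_5$, and let $\Pi_a,\Pi_b$ be the products of these sets. The new factors are
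$(\alpha-\beta)\prod_{\xi\in N_a}(\xi-\alpha)\prod_{\xi\in N_b}(\xi-\beta)$, and the coefficient of
$\alpha\beta$ in their product is
\[
 \Pi_a\Pi_b\Bigl(\sum_{\xi\in N_a}\frac1\xi-\sum_{\xi\in N_b}\frac1\xi\Bigr)
 =\Pi_a\Pi_b\Bigl(\frac1{Y_0}-\frac1{Y_2}\Bigr).
\]
So $\alpha\beta\,\Pi_a\Pi_bM$ has coefficient $\pm(\kappa_0-\kappa_2)\ne0$, and
Lemma~\ref{lem:cn} applies.
\end{proof}

\begin{lemma}\label{lem:nine}
Take a triangle $XYZ$ and a hexagon $x_1x_2y_1y_2z_1z_2$. Join each $x_i$ to $Y,Z$, each $y_i$ to
$X,Z$, and each $z_i$ to $X,Y$. This graph is colorable from lists of size five on the triangle
and three on the hexagon.
\end{lemma}

\begin{proof}
We use the names of the vertices as variables. For $p(t)=t^2-\mu t+\nu$, expansion gives
\begin{align*}
 [t_1^2t_2^2]\ (w-t_1)(t_1-t_2)(t_2-w')\,p(t_1)p(t_2)&=(\mu^2-\nu)(w-w'),\\
 [t_1^2t_2]\ (t_1-t_2)^2\,p(t_1)p(t_2)&=\mu\nu .
\end{align*}
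Apply the first identity to $y_1,y_2$ with $p(t)=(t-X)(t-Z)$, and then to $z_1,z_2$ with
$p(t)=(t-X)(t-Y)$. Apply the second to $x_1,x_2$ with $p(t)=(t-Y)(t-Z)$. After multiplying by the
three factors of the triangle, we find that the coefficient of $x_1^2x_2y_1^2y_2^2z_1^2z_2^2$ in
the graph polynomial is
\[
 \pm(X^3-Y^3)(X^3-Z^3)(Y^3Z-YZ^3).
\]
Here $X^3Y^4Z^3$ has coefficient $\pm1$, so Lemma~\ref{lem:cn} applies.
\end{proof}

\section{The minimal counterexample}\label{sec:min}

In Sections~\ref{sec:min}--\ref{sec:proof} we fix $D\ge4$, put $k=\max\{2D-1,D+5\}$, and suppose
that $(G,F)$ is $k$-critical, with $G$ planar and $\Delta(G)\le D$.

\subsection{Vertices of degree three}

The counts in the next lemma are those of \cite[Section~3]{Verma}.

\begin{lemma}\label{lem:deg3}
The minimum degree of $G$ is at least three. If $N(v)=\{a,b,c\}$, then $abc$ is a triangle,
$D\ge6$, and one of the following holds.
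\begin{enumerate}
\item Only $v$ is adjacent to all of $a,b,c$. Moreover $D$ is odd, $a,b,c$ have degree $D$, and
each edge of $abc$ lies in exactly $(D+1)/2$ triangles.
\item Some $w\ne v$ is adjacent to all of $a,b,c$. If one of $a,b,c$ has degree less than $D$,
then the other two have degree $D$, and each of their neighbors outside $N[v]$ is adjacent to at
least two of $a,b,c$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d(v)\le2$, an edge at $v$ sees at most $D$ incident edges and $D-2$ partners, so it is free.
This is impossible.

Let $N(v)=\{a,b,c\}$. Uncolor the edges at $v$, and let $f_a,f_b,f_c$ be the sizes of their lists.
When sorted, these are not all at least $(1,2,3)$. Let $\omega$ count the vertices other than $v$
adjacent to all of $a,b,c$; as $K_{3,3}$ is not planar, $\omega\le1$. Let $h_{ab}$ count the common
neighbors of $a,b$ outside $N[v]$, and define $h_{ac},h_{bc}$ likewise.

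Suppose $ac\notin E(G)$. Then $va$ sees at most $D-1$ colored edges at $a$ and $D-2$ colored
partners, all at $b$. So $f_a\ge2$, and likewise $f_c\ge2$. If also $bc\notin E(G)$, then $f_b\ge2$
and $f_c\ge k-D+1\ge3$, a contradiction. By symmetry $ab$ and $bc$ are edges. Now
$h_{ab}+h_{bc}\le D-3+\omega\le D-2$, so $f_b\ge k-(D-1)-(D-2)\ge2$. If, say,
$h_{ab}\le(D-2)/2$, then $f_a\ge k-D-h_{ab}\ge3$, again a contradiction.

So $abc$ is a triangle. We have $h_{ab}+h_{ac}\le d(a)-3+\omega$, with equality exactly when every
neighbor of $a$ outside $N[v]$ is adjacent to $b$ or $c$. Hence
\begin{equation}\label{eq:fa}
 f_a\ge k-d(a)-h_{ab}-h_{ac}\ge k-2d(a)+3-\omega\ge k-2D+3-\omega\ge1,
\end{equation}
and similarly for $b$ and $c$.

If $\omega=0$ or $D\le5$, then $k-2D+3-\omega\ge2$, so $f_a=f_b=f_c=2$. It follows that all three
degrees are $D$, that $k=2D-1+\omega$, and that $h_{ab}=h_{ac}=h_{bc}=(D-3+\omega)/2$. For
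$\omega=0$ this gives $D\ge6$ and (i). For $\omega=1$ it gives $D=5$ and $h_{ab}=3/2$, which is
absurd.

Finally let $\omega=1$ and $D\ge6$. If $d(c)<D$, then $f_c\ge3$, so $f_a=f_b=1$. Equality in
\eqref{eq:fa} for $a$ and $b$ gives (ii).
\end{proof}

\subsection{Pockets}

A \emph{pocket} is a plane graph $P$ with the following properties. Its outer face is bounded by a
triangle $T$. The set $I$ of its other vertices, its \emph{interior}, is a subset of $V(G)$ with
$|I|\ge2$. The edges of $P$ meeting $I$ are exactly the edges of $G$ meeting $I$. The vertices and
edges of $T$ need not belong to $G$. Note that every triangle of $G$ with a vertex in $I$ is a
triangle of $P$.

A pocket is \emph{minimal} if no triangle of $P$ other than $T$ encloses two or more vertices. A
triangle that does so bounds a smaller pocket, so every pocket contains a minimal one.

A \emph{full book} $B$ consists of an edge $xy$ of $G$, its \emph{spine}, together with $D-1$
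common neighbors of $x,y$, its \emph{pages}, and the edges joining the pages to $x$ and $y$. It has
$2D-1$ edges, and $N[x]=N[y]=V(B)$. A \emph{tail} of $B$ is a pair of pages $v,u$ such that
$N(v)=\{x,y,u\}$ and $N(u)=\{x,y,v,z\}$ for a third page $z$.

\begin{lemma}\label{lem:pocket3}
If the interior $I$ of a minimal pocket contains a three-vertex, then $D\ge6$ and $I$ is a tail of
a full book.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:deg3}, $D\ge6$ and $k=2D-1$. Write $T=xyz$. A vertex that is alone inside a
triangle of $P$ is a three-vertex adjacent to the corners of that triangle.

\emph{Some $u\in I$ is adjacent to $x,y,z$.} Each of the triangles $uxy,uyz,uzx$ encloses at most
one vertex. Let $j\in\{1,2,3\}$ be the number of these vertices, so that $d(u)=3+j\le6$. Let $v$ be
one of them, say inside $uxy$. Lemma~\ref{lem:deg3}(i) would require $d(u)\ge7$, so (ii) holds at
$v$. The only candidate for $w$ is $z$, so $T$ is a triangle of $G$.

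Suppose $d(u)<D$. By (ii), $x$ and $y$ have degree $D$ and the same neighbors outside $P$. So they
have equally many neighbors in $I$, and the same holds for the ends of each edge of $T$ whose
triangle with $u$ encloses a vertex. This excludes $j=2$. If $j=3$, then $D\ge7$ and $x,y,z$ have
$D-5\ge2$ common neighbors outside $P$, which with $u$ give a $K_{3,3}$. So $j=1$. Then
$N[x]=N[y]$, and $v,u$ form a tail of the full book with spine $xy$.

Suppose $d(u)=D$, so that $D=6$ and $j=3$. Let $v_x$ be the three-vertex not adjacent to $x$, and
define $v_y,v_z$ likewise. Uncolor the nine edges at these vertices. By
Lemma~\ref{lem:partner}, their conflict graph is that of Lemma~\ref{lem:nine}, with
\[
 (X,Y,Z)=(uv_x,uv_y,uv_z),\qquad (x_1,x_2,y_1,y_2,z_1,z_2)=(xv_y,xv_z,yv_z,yv_x,zv_x,zv_y).
\]
The colored edges seen by $uv_x$ are among the six edges on $\{u,x,y,z\}$. Besides these, $xv_z$
can see only $xx'$ and $yx'$, where $x'$ is the possible sixth neighbor of $x$. So the lists have
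sizes at least five and three, and Lemma~\ref{lem:nine} gives a contradiction.

\emph{No vertex of $I$ is adjacent to $x,y,z$.} Let $v\in I$ have neighbors $a,b,c$, where we may
take $a\in I$. Suppose that Lemma~\ref{lem:deg3}(ii) holds. Then $v,w,a,b,c$ span a triangular
bipyramid in $P$. Its outer triangle encloses two vertices, so it is $T$. That triangle contains
$v$ or $w$, so one of $a,b,c$ lies in $I$ and is adjacent to $x,y,z$, contrary to our assumption.
Thus (i) holds at every three-vertex of $I$.

The triangles through $ab$ whose insides lie on a given side of $ab$ are nested. By minimality
there are at most two on each side. Hence $D=7$ and $c(ab)=4$, and there are triangles
$abp_1,abp_2$ enclosing three-vertices $v_1,v_2$. Apply (i) to $v_1$ and $v_2$. It shows that $p_1$
and $p_2$ are nonadjacent and that $c(ap_1)=c(ap_2)=4$. Write
$N(a)=\{b,v_1,v_2,p_1,p_2,q,q'\}$. The four common neighbors of $a$ and $p_i$ can only be
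$b,v_i,q,q'$. So $\{a,p_1,p_2\}$ and $\{b,q,q'\}$ form a $K_{3,3}$, a contradiction.
\end{proof}

\subsection{Books with a tail}

\begin{lemma}\label{lem:book}
Let $D\ge6$, and let $B$ be a full book with a tail. Then $B$ has two pages $z,p$, each with a
neighbor outside $B$, such that no component of $G-V(B)$ is adjacent to both.
\end{lemma}

\begin{proof}
We keep the names $x,y,v,u,z$. The pages induce a disjoint union of paths, since a page adjacent to
three pages gives a $K_{3,3}$ and a cycle of pages gives a $K_5$ minor.

The edge $uv$ sees eight edges, so it is free. Each of $vx,vy$ sees only $uv$, $uz$ and the other
$k-1$ edges of $B$. As $v$ meets $F$, it follows that $uz\in F$. Besides $uv$, the edge $uz$ sees
$ux,uy,vx,vy,xy$, the other $d(z)-1$ edges at $z$, and $qx,qy$ if $z$ is adjacent to a page
$q\ne u$. Since $k\ge D+5\ge11$, the page $q$ exists and $d(z)\ge5$. So $z$ has a neighbor outside
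$B$.

There are at least five pages, and $v,u,z,q$ is an initial segment of one of the paths. Hence some
page $p\notin\{v,u,z,q\}$ is adjacent to at most one page. If a component of $G-V(B)$ were adjacent
to $z$ and $p$, contracting it into $p$ would give a $K_{3,3}$ with parts $\{x,y,z\}$ and
$\{u,q,p\}$.

It remains to show that $p$ has a neighbor outside $B$. Suppose not. Then $px$ and $py$ each see at
most two edges outside $B$, both on the path of pages containing $p$, and they do not see $uz$.
Uncolor $uz,vx,vy,ux,uy,px,py$. This leaves at most $k-6$ colored edges in $B$. Outside $B$, the
edges $vx,vy$ see no colored edge, and $ux,uy$ see only $zq$. The edge $uz$ sees at most $D+2$
colored edges. In the order listed, the lists therefore have sizes at least $(3,6,6,5,5,4,4)$. By
Lemma~\ref{lem:choice}(i) we can color $uz$ and $px$ so that $vx$ keeps five colors. The edges
$ux,uy,py,vy,vx$ then have at least $(3,3,3,4,5)$ colors and can be colored, a contradiction.
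\end{proof}

\section{Pockets of minimum degree four}\label{sec:disk}

In this section we prove the following.

\begin{theorem}\label{thm:pocket}
The interior of every minimal pocket contains a three-vertex.
\end{theorem}

Suppose that $P$ is a minimal pocket in which all vertices of $I$ have degree at least four. Then
every triangle of $P$ other than $T$ bounds a face. Hence every edge meeting $I$ lies in at most two
triangles, and two neighbors of $v\in I$ can be adjacent only if they are consecutive around $v$.
In particular,
\begin{equation}\label{eq:link}
 \text{the neighbors of $v\in I$ span no cycle of $P$ shorter than $d(v)$.}
\end{equation}
So no vertex of $I$ is adjacent to all of $T$. Each edge of $T$ has at most one common neighbor in
$I$, its \emph{tip}. As in \cite{Verma}, the vertices of $I$ that are not tips are
\emph{eligible}; they have at most one neighbor on $T$.

An edge meeting $I$ is \emph{regular} if each edge that shares a triangle of $G$ with it lies in at
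most two triangles of $G$. By Lemma~\ref{lem:partner}, a regular edge $uv$ sees at most
\begin{equation}\label{eq:reg}
 d(u)+d(v)-2+2c(uv)\le d(u)+d(v)+2\le k+3
\end{equation}
edges. An irregular edge has the form $px$, where $p$ is the tip of an edge $xy$ of $T$ that
belongs to $G$. Here
\begin{equation}\label{eq:cxy}
 c(xy)\le D-d_I(x),
\end{equation}
because $y$ and all but one of the neighbors of $x$ in $I$ are not common neighbors of $x,y$. So
$px$ is regular if $D\le d_I(x)+2$. Otherwise it has at most $D-d_I(x)-2$ more partners than we
allow for a regular edge.

\subsection{Wheels and ears}

Let $v$ be an eligible vertex of degree $n\in\{4,5\}$, with neighbors $u_0,\dots,u_{n-1}$ in cyclic
order. Put $s_i=vu_i$ and $\delta_i=D-d(u_i)$, and put $e_i=u_iu_{i+1}$ if this is an edge. These
spokes and rim edges form the \emph{wheel} of $v$, which is \emph{full} if all $n$ rim edges are
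present. Every rim edge meets $I$. Let $w_i$ be the common neighbor of the ends of $e_i$ other than
$v$, if there is one. By \eqref{eq:link}, $w_i\notin N[v]$. Let $r_i$ be the number of rim edges at
$u_i$.

Uncolor the wheel, and call the lists $S_i$ and $R_i$. Outside the wheel, $s_i$ sees $d(u_i)-1-r_i$
edges at $u_i$, and one partner for each rim edge $e_j$ at $u_i$ for which $w_j$ exists. Hence
\begin{equation}\label{eq:S}
 |S_i|\ge k-D+1+\delta_i\ge6+\delta_i,
\end{equation}
with one more color if $e_i$ is present and $w_i$ does not exist. A regular rim edge $e_i$ sees,
outside the wheel, $(d(u_i)-1-r_i)+(d(u_{i+1})-1-r_{i+1})$ incident edges and at most two
partners, both at $w_i$. Hence
\begin{equation}\label{eq:R}
 |R_i|\ge k-2D+r_i+r_{i+1}+\delta_i+\delta_{i+1},
\end{equation}
with two more colors if $w_i$ does not exist. If $e_i$ is irregular and has the end $x\in V(T)$, we
subtract $D-d_I(x)-2$. These bounds come from counting all edges that are seen. So each bound rises
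by one for every further uncolored edge that is seen, and falls by one for every colored edge of
the wheel that is seen.

For a full wheel the conflict graph is $H_n$. The bound \eqref{eq:R} is then
$3+\delta_i+\delta_{i+1}$ if $D\ge6$, and it is larger if $D\le5$.

\begin{lemma}\label{lem:ear}
Suppose that the wheel is full, its rim edges are regular, $u_1,u_2,w_1\in I$, and
$d(u_1),d(u_2)\ge5$. Uncolor the wheel together with $a=u_1w_1$ and $b=u_2w_1$. Then the conflict
graph on these edges is $H_n^+$, and the lists are standard.
\end{lemma}

\begin{proof}
By \eqref{eq:link} at $u_1$ and $u_2$, the vertex $w_1$ is adjacent to neither $u_0$ nor $u_3$. So
$u_2$ is the only common neighbor of $u_1,w_1$ in $N[v]$. By Lemma~\ref{lem:partner}, the edges of
the wheel seen by $a$ are exactly $s_1,s_2,e_0,e_1$, and the situation for $b$ is symmetric. Both
$a$ and $b$ are regular and see five uncolored edges, so they have two colors each by
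\eqref{eq:reg}. The other bounds follow from \eqref{eq:S} and \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:full}
The wheel of $v$ is full if $n=4$, or if $n=5$ and $v$ has no neighbor on $T$.
\end{lemma}

\begin{proof}
Suppose that $u_{n-1}u_0$ is not an edge, and uncolor only the spokes. For $n=4$ they see at most
$(2,3,3,2)$ rim edges, so by \eqref{eq:S} they have at least $(4,3,3,4)$ colors and can be colored.

For $n=5$ they have at least $(4,3,2,3,4)$ colors. If a second rim edge is missing, some spoke sees
at most one rim edge and has five colors, and the spokes can be colored. Otherwise uncolor the
whole wheel. The rim edges are regular, so $e_0,e_1,e_2,e_3$ have at least $(2,3,3,2)$ colors.
Color $e_1$ so that $e_0$ keeps two colors, and then color $e_2$ and $e_3$. Now $s_0$ has five
colors, $s_4$ has four, and $e_0$ does not see $s_4$. By Lemma~\ref{lem:choice}(ii) we can color
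$e_0$ so that $s_0,s_4$ keep five colors together. With the bounds $(4,3,2,3,4)$, this gives Hall's
condition for the spokes.
\end{proof}

\subsection{Vertices of degree five and four}

\begin{lemma}\label{lem:five}
Every five-vertex of $I$ has a neighbor on $T$.
\end{lemma}

\begin{proof}
Otherwise its wheel is full and its rim edges are regular. By Lemma~\ref{lem:H5}(i), no rim edge
has four colors. So $D\ge6$, every $u_i$ has degree $D$, and every $w_i$ exists. If $w_0$ and $w_1$
were both on $T$, they would be equal or adjacent in $P$, and the neighbors of $u_1$ would span a
cycle of length at most five. This contradicts \eqref{eq:link}. So we may assume $w_1\in I$, and
Lemmas~\ref{lem:ear} and~\ref{lem:H5}(ii) give a contradiction.
\end{proof}

\begin{lemma}\label{lem:four}
Every eligible four-vertex $v$ has a neighbor $x$ on $T$, and one of the following holds.
\begin{enumerate}
\item $D=7$, and all neighbors of $v$ have degree seven.
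\item $D=6$, all neighbors of $v$ have degree at least five, and the two common neighbors of $v$
and $x$ are tips.
\end{enumerate}
\end{lemma}

\begin{proof}
The wheel is full. If $v$ has a neighbor $x$ on $T$, we take $u_0=x$. In that case $d_I(x)\ge3$,
and only $e_0$ and $e_3$ can be irregular.

If $D\le5$, all rim edges are regular and Lemma~\ref{lem:H4}(ii) gives a contradiction. If
$D\ge7$, uncolor only the spokes. They have at least $D-4+\delta_i\ge3$ colors, so none has four.
Hence $D=7$ and all $\delta_i$ vanish. If $D=6$, an irregular rim edge loses one color from
\eqref{eq:R}. In the notation of Lemma~\ref{lem:H4} we then have $|R_i|\ge2$ and
$\rho\ge5+\sum_i\delta_i$. A neighbor of degree at most four would give $\sigma\ge8$ and
$\rho\ge7$, so there is none.

Two cases remain to be excluded: $D\in\{6,7\}$ and $v$ has no neighbor on $T$; or $D=6$, $u_0=x$,
and one of $u_1,u_3$ is eligible. There are at most three tips, so in both cases we may assume that
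$u_1$ is eligible. Then $e_0,e_1,e_2$ are regular.

If $w_0$ does not exist, then $\sigma\ge7$ and $\rho\ge8$, contrary to Lemma~\ref{lem:H4}(i). So it
exists. If $u_0=x$, then $w_0\in I$ because $u_1$ is eligible, and so $d_I(x)\ge4$. Thus $e_3$ is
regular in both cases, and the same argument shows that $w_1$ exists. By \eqref{eq:link},
$u_0,w_0,u_2,w_1$ are distinct neighbors of $u_1$, and at most one of them is on $T$. Exchanging
the names $u_0$ and $u_2$ if necessary, we may assume $u_2,w_1\in I$.

Uncolor the wheel and the ear $a,b$ of Lemma~\ref{lem:ear}. By Lemma~\ref{lem:H4ear}, it suffices
to arrange \eqref{eq:extra}. If $D=7$, then $|S_1|\ge9$ and $|S_0|\ge7$. If $D=6$ and $d(u_1)=5$,
then $|S_1|\ge9$ and $|R_0|\ge5$. Either way \eqref{eq:extra} holds.

So let $D=d(u_1)=6$, with neighbors $w_0,u_0,v,u_2,w_1,t$ in cyclic order around $u_1$. Uncolor also
the regular edges $p=u_1w_0$ and $p'=u_1t$. The edge $p$ sees $s_0,s_1,e_0,e_1,a$, so it has two
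colors by \eqref{eq:reg}, and it does not see $s_3$. Since now $|S_0|\ge7$ and $|S_3|\ge6$,
Lemma~\ref{lem:choice}(ii) lets us color $p$ so that $|S_0\cup S_3|\ge7$.

The edge $p'$ sees $s_1,e_0,e_1,a$. If $t$ is adjacent to $w_1$, it also sees $b$; if not, then
$c(p')\le1$. In both cases $p'$ has two colors by \eqref{eq:reg}. It sees no spoke other than
$s_1$, because $t$ is adjacent to none of $u_0,v,u_2$. As $|S_1|\ge9$ and $|S_2|\ge8$, we can color
$p'$ so that $|S_1\cup S_2|\ge9$, without changing $S_0$ and $S_3$. The remaining lists are standard
and satisfy \eqref{eq:extra}, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pocket}}

Write $T=xyz$, and let $m$ edges meet $I$. The plane graph $P$ has $|I|+3$ vertices and $m+3$
edges, so $m\le3|I|$. Therefore
\begin{equation}\label{eq:euler}
 \sum_{v\in I}\bigl(d(v)+d_{V(T)}(v)-6\bigr)=2m-6|I|\le0,
\end{equation}
with equality only if $P$ is a triangulation. By Lemmas~\ref{lem:five} and~\ref{lem:four},
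vertices with no neighbor on $T$ contribute nonnegative terms. We divide each other term equally
among the edges from its vertex to $T$. Such an edge gets the charge $d(v)-5$ if its end $v\in I$
is eligible, and $(d(v)-4)/2$ if $v$ is a tip.

Consider the total charge of the edges at $x$. A negative edge $xv$ has charge $-1$, and $v$ is an
eligible four-vertex. Suppose that there is such an edge. If $D=7$, the two edges next to it around
$x$ have charge at least $3/2$ each. Letting both pay $1/2$ to $xv$, for every negative edge $xv$,
shows that the total at $x$ is positive. If $D=6$, the two common neighbors of $x$ and $v$ are the
tips of $xy$ and $xz$. Since triangles bound faces, these tips and $v$ are the only neighbors of $x$
in $I$. The total at $x$ is then nonnegative, and it is zero only if both tips have degree five.

The same holds at $y$ and $z$. By \eqref{eq:euler} all three totals vanish and $P$ is a
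triangulation. So the neighbors of $x$ in $I$ form a path, the \emph{fan} at $x$, from the tip of
$xy$ to the different tip of $xz$, and its inner vertices are eligible. The degrees along the fan
are either $(5,4,5)$, with $D=6$, or $(4,5,\dots,5,4)$, with possibly no entry $5$. Any two fans
share a tip, so we are in one of the following three cases.

\emph{All fans have degrees $(5,4,5)$.} Here $k=11$, and the fans form a hexagon. Its three tips
are pairwise nonadjacent by \eqref{eq:link}, and its three four-vertices are pairwise nonadjacent by
Lemma~\ref{lem:four}. So the conflict graph on its edges is a six-cycle. By \eqref{eq:reg} each of
these edges sees at most nine edges outside the hexagon. If the hexagon met $F$, we could uncolor
it and color it by Lemma~\ref{lem:ert}. Hence all its edges are free. The other two edges at one of
its four-vertices each see at most twelve edges, two of them free, so they are free too. This is
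impossible.

\emph{Some fan has degrees $(4,5,\dots,5,4)$ with at least one entry $5$.} Say it is the fan at
$x$, and let $v$ be its second vertex. Then $D\ge5$, $d_I(x)\ge3$, and the wheel of $v$ is full.
Uncolor this wheel. A rim edge joining $x$ to a tip has at least $3+(D-4)-(D-5)=4$ colors, and
there is such an edge. All other rim edges are regular. This contradicts Lemma~\ref{lem:H5}(i).

\emph{All fans have degrees $(4,4)$.} The tips form a triangle, and with $T$ they span an
octahedron; for $D\ge6$ this case is \cite[Lemma~4.4]{Verma}. Uncolor the three \emph{inner} edges
between the tips and the six \emph{arms} from the tips to $T$. An inner edge sees at most two
colored edges, both on $T$, so it has $k-2\ge7$ colors. An arm sees at most $D-2$ colored incident
edges and, by \eqref{eq:cxy}, at most $D-3$ colored partners. So it has $k-2D+5\ge4$ colors. The
arms fall into three pairs of opposite edges of the octahedron, and the two arms of a pair do not
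see each other.

As long as the lists of an uncolored pair share a color, use that color on the pair. Suppose that
this happens $j$ times. We check Hall's condition for the remaining $9-2j$ edges. A set containing
no complete pair has at most $3-j$ arms and at most $6-j$ edges, so it satisfies the condition. A
set containing a pair has at least $2(k-2D+5-j)\ge8-2j$ colors. So only the whole set could fail,
and only if $k=2D-1$. But then $k\ge11$, and an inner edge has at least $9-j$ colors. This
contradiction completes the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

If the theorem fails, there is a $k$-critical pair $(G,F)$ as in Section~\ref{sec:min}. Choose a
full book $B_0$ and a component $C$ of $G-V(B_0)$ with $|C|$ as small as possible, and let $x_0$ be
an end of the spine of $B_0$. If there is no such choice, put $C=V(G)$. The set $N(C)$ consists of
pages of $B_0$, and it has at most two vertices, since otherwise $G$ has a $K_{3,3}$ minor. In
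particular $|C|\ge2$, by Lemma~\ref{lem:deg3}.

The set $C$ is the interior of a pocket. Indeed, if $N(C)=\{t,t'\}$, then $G[C\cup N(C)]$ together
with the edge $tt'$ is a minor of $G$, because $x_0$ is adjacent to $t$ and $t'$. Draw this graph
with $tt'$ on the outer face, and add a new vertex that completes $tt'$ to a triangle enclosing
$C$. If $|N(C)|\le1$, add two or three new vertices in the same way.

Apply Theorem~\ref{thm:pocket} and Lemma~\ref{lem:pocket3} to a minimal pocket within this one. We
find that $D\ge6$ and that some full book $B$, with spine $xy$, has a tail $v,u\in C$. Let $z,p$ be
the pages given by Lemma~\ref{lem:book}; by its proof, $z$ is the page adjacent to $u$ other than
$v$. As $G-V(B)$ is nonempty, $B_0$ exists. Since $u\in C\cap V(B)$, the choice of $C$ shows that
\begin{equation}\label{eq:notin}
 \text{no component of $G-V(B)$ is contained in $C$.}
\end{equation}
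The vertices $x,y,z$ lie in $C\cup N(C)$, and $x_0$ does not.

Suppose that $x\in N(C)$. Then $x_0\in N[x]=N[y]$, so $y\notin C$. Hence $N(C)=\{x,y\}$ and
$z\in C$. A component of $G-V(B)$ adjacent to $z$ then lies in $C$, contrary to \eqref{eq:notin}.

So $x\in C$, and $V(B)=N[x]\subseteq C\cup N(C)$. Let $C^*$ be the component of $G-V(B)$
containing $x_0$. If $z\in N(C)$, then $z$ is adjacent to $x_0$. If $z\in C$, then by
\eqref{eq:notin} a component of $G-V(B)$ adjacent to $z$ contains a vertex of $N(C)$, so it is
$C^*$. In both cases $z$ is adjacent to $C^*$. The same argument applies to $p$, and this
contradicts Lemma~\ref{lem:book}. \qed

\section{Other surfaces}\label{sec:surf}

We now prove Theorem~\ref{thm:surf}. Suppose that $(G,F)$ is $k$-critical, where $G$ is embedded in
a surface of Euler genus $g$, has maximum degree $\Delta$, and
\[
 k\ge2\Delta-1,\qquad k\ge6g+9 .
\]
All constants in $O(\cdot)$ are absolute. We obtain a contradiction when $k$ exceeds a sufficiently
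large absolute constant.

A graph with $n$ vertices and $m$ edges embedded in this surface with $f$ faces, not necessarily
disks, satisfies $n-m+f\ge2-g$. Hence $m\le3n+3g$, and $m\le2n-4+2g$ if the graph is bipartite and
$n\ge3$ (see \cite{MT}). So three vertices have at most $2g+2<k/3$ common neighbors, and for
disjoint vertex sets $A,B$ of $G$, or of a minor of $G$,
\begin{equation}\label{eq:bip}
 \sum_{b\in B}\bigl(d_A(b)-2\bigr)\le2|A|+2g .
\end{equation}

\subsection{Vertices of large degree}

Let $X$ be the set of vertices of degree at least $k/12$. If $u,v\notin X$ are adjacent, the edges
seen by $uv$ lie on fewer than $k/6$ vertices. There are fewer than $k/2+3g<k$ of them, so $uv$ is
free. Thus every edge of $F$ meets $X$, and every $v\notin X$ lies on an edge $vx\in F$ with
$x\in X$. Split $V(G)\setminus X$ into sets $Z_1,Z_2,Y$ according as $d_X(v)$ is one, two, or at
least three. By \eqref{eq:bip},
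\[
 |Y|\le\Sigma:=\sum_{t\in Y}\bigl(d_X(t)-2\bigr)\le2|X|+2g .
\]

Let $vx\in F$ with $v\notin X$. An edge of $F$ seen by $vx$ is \emph{remote} if it does not meet
$N(v)\cap X$. By Lemma~\ref{lem:partner}, a remote edge has the form $tq$, where $t\notin X$ is a
common neighbor of $v,x$ and $q\in X\setminus N(v)$. In particular $t\in Y\cup Z_2$, and there are
at most $d(v)|X|$ remote edges.

\begin{lemma}\label{lem:remote}
If $v\in Z_1$, then $vx$ sees more than $k/2$ remote edges. If $N(v)\cap X=\{x,y\}$, then $vx$ sees
at least one remote edge, and it sees at most $k/2+d(v)+c(xy)$ other edges of $F$, where $c(xy)=0$
if $xy\notin E(G)$.
\end{lemma}

\begin{proof}
The edge $vx$ sees at least $k$ edges of $F$, of which at most $\Delta-1<k/2$ are at $x$. This
proves the first statement. If $xy\notin E(G)$, then $vx$ sees at most $d(v)<k/12$ edges at $y$. If
$xy\in E(G)$, it sees at most $\min\{\Delta-1,\,c(xy)+d(v)\}$ edges at $y$ other than $xy$. In
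both cases fewer than $k$ of the edges seen meet $\{x,y\}$.
\end{proof}

\begin{lemma}\label{lem:X}
We have $|X|=O(1)$ and $|E(G)|=O(k)$.
\end{lemma}

\begin{proof}
Take a maximal matching $M$ among the edges of $G[Z_2]$ whose ends have different neighborhoods in
$X$. Contracting $M$ and applying \eqref{eq:bip} gives $|M|\le2|X|+2g$. By
Lemma~\ref{lem:remote} and the maximality of $M$, every vertex of $Z_2\setminus V(M)$ has a
neighbor in $Y\cup V(M)$. It therefore has three neighbors in $X\cup Y\cup V(M)$, and
\eqref{eq:bip} gives $|Z_2|=O(|X|+g)$.

A vertex of $Y\cup Z_2$ lies on fewer than $k/12$ edges. So by Lemma~\ref{lem:remote} every vertex
of $Z_1$ has more than six neighbors in $Y\cup Z_2$, and $|Z_1|=O(|X|+g)$. Thus
$k|X|/12\le2|E(G)|=O(|X|+g)$. Since $g<k$ and $k$ is large, both statements follow.
\end{proof}

In particular $\Sigma\le2g+O(1)$. Let $W$ be the set of vertices outside $X$ of degree greater than
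$k/(1000|X|)$. Then $|W|=O(1)$, and $Z_1\subseteq W$ by Lemma~\ref{lem:remote}. Put
$Z=Z_2\setminus W$. Call an edge $xy$ of $G$ \emph{heavy} if $c(xy)\ge0.49k$; its ends then lie in
$X$. By Lemma~\ref{lem:remote}, the two neighbors in $X$ of each vertex of $Z$ are joined by a heavy
edge. The heavy edges form a matching, since heavy edges $xy,xz$ would give $x,y,z$ at least
$0.98k-\Delta>k/3$ common neighbors.

\begin{lemma}\label{lem:heavy}
We have $\Sigma+|Z|\le4g+O(1)$, and there is at most one heavy edge.
\end{lemma}

\begin{proof}
For $v\in Z$, fix an edge $vx\in F$ with $x\in X$ and a remote edge $t_vq$ seen by it, with
$q\in X$. Then $t_v\notin Z$, since otherwise $xq$ would be a second heavy edge at $x$. So
$t_v\in Y\cup W$.

Let $H$ be the subgraph formed by the edges between $X$ and $Y\cup Z$ and the edges $vt_v$ for
$v\in Z$. It has $m=\Sigma+2|Y|+3|Z|$ edges and $n\le|Y|+|Z|+O(1)$ vertices. Each of its components
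has a vertex of degree at least three, so its faces have length at least three. If $f_3$ of its $f$
faces have length three, then $4f-f_3\le2m$. With $f\ge m-n-g$ this gives
\begin{equation}\label{eq:faces}
 2\Sigma+2|Z|\le4g+f_3+O(1).
\end{equation}

The sets $X$, $Z$ and $Y\cup W$ are independent in $H$, so every triangle of $H$ has the form
$xvt_v$ with $x\in X$, $v\in Z$ and $t_v\in Y$. Let $v\in Z$ have neighbors $x,y\in X$. It lies on
at most two triangular faces, and on two only if $x,v,y$ are consecutive around $t_v$ in $H$. For a
given $t\in Y$ and a given heavy edge $xy$, at most one $v$ has this position, because $t$ has a
third neighbor in $X$. Moreover $N(t)$ contains at most $\lfloor d_X(t)/2\rfloor\le d_X(t)-2$ heavy
edges. Hence $f_3\le|Z|+\Sigma$, and \eqref{eq:faces} gives the first statement.

The same count of heavy edges in $N(t)$ shows that the sum of $c(e)$ over all heavy edges $e$ is at
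most $\Sigma+|Z|+O(1)\le2k/3+O(1)$. This is less than $0.98k$.
\end{proof}

\subsection{Three vertices cover the critical set}

\begin{lemma}\label{lem:three}
The set $X$ has three vertices, $W$ is empty, $|Y|\ge k/3-O(1)$, and every vertex outside $X$ has
degree $O(1)$.
\end{lemma}

\begin{proof}
Call an edge $tz\in F$ \emph{plain} if $t\notin X$, $z\in X$, and $z$ is on no heavy edge. There is
a plain edge. If $Z\ne\emptyset$, the remote edges $t_vq$ are plain. If $Z=\emptyset$, there is no
heavy edge, as it would lie in at most $|Y|+O(1)\le k/3+O(1)$ triangles; and some edge of $F$ has an
end outside $X$, as $|F|>k$.

Let $E_Y$ be the set of edges between $X$ and $Y$, so that $|E_Y|=\Sigma+2|Y|\le3\Sigma$. All but
$O(1)$ edges of $F$ lie in $E_Y$ or join $Z$ to $X$. Let $tz$ be plain. Since $z$ has no neighbor in
$Z$, Lemma~\ref{lem:partner} shows that
\begin{equation}\label{eq:plain}
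 \text{$tz$ sees an edge $vx$ with $v\in Z$ and $x\in X$ only if $v$ is adjacent to $t$.}
\end{equation}
For every $t\notin X$, applying \eqref{eq:bip} with $A=X\cup\{t\}$ gives
\begin{equation}\label{eq:addt}
 \Sigma+d_{Y\cup Z_2}(t)\le2g+O(1).
\end{equation}
Counting the edges of $F$ seen by a plain edge $tz$, we obtain
\[
 6g+9\le k\le3\Sigma+2d_Z(t)+O(1)\le\Sigma+4g+O(1)\le6g+O(1).
\]
So $\Sigma$, $2g$ and $k/3$ differ by $O(1)$. By \eqref{eq:addt} and $|Z_1|=O(1)$, every vertex
outside $X$ now has degree $O(1)$. Hence $W=\emptyset$.

It follows that each plain edge sees at least $k-O(1)$ edges of $E_Y\cap F$, while
$|E_Y|\le3\Sigma\le k+O(1)$. Consequently $|Y|\ge\Sigma-O(1)$, all but $O(1)$ edges of $E_Y$ lie in
$F$, and each plain edge sees all but $O(1)$ of them. In particular, some $t\in Y$ has exactly three
neighbors in $X$ and is joined to them by edges of $F$. Let $A$ be the set of these neighbors. One
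of the three edges is plain, and it sees only $O(1)$ remote edges. So all but $O(1)$ edges of $E_Y$
meet $A$.

By Lemma~\ref{lem:heavy}, $|Z|\le k/3+O(1)$. So if there is a heavy edge, its ends have at least
$0.15k$ common neighbors in $Y$, and both lie in $A$. A vertex of $X\setminus A$ would thus have
$O(1)$ neighbors in $Y$ and none in $Z$, contrary to the definition of $X$. Hence $X=A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surf}]
Write $X=\{x,y,z\}$, where $xy$ is the heavy edge if there is one. Then $Y$ is the set of common
neighbors of $x,y,z$, so $|Y|\le2g+2$. Put
\[
 E_1=\{tz:t\in Y\},\qquad E_2=\{vx,vy:v\in Z\},\qquad K=F\setminus(E_1\cup E_2).
\]
We have $|K|\le2|Y|+3$, so $|K|+|E_1|\le6g+9\le k$. If $E_2\ne\emptyset$, then $xy$ is an edge and
all edges of $K\cup E_2$ meet it, so $|K|+|E_2|\le2\Delta-1\le k$.

By Lemma~\ref{lem:partner}, $tz\in E_1$ sees an edge of $E_2$ at $v\in Z$ only if $t$ and $v$ are
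adjacent. So there is $d=O(1)$ such that each edge of $E_1\cup E_2$ sees at most $d$ edges of the
other set. The larger of the two sets has $N\ge|Y|>2d$ edges. We match each edge of the smaller set
to a different edge of the larger set that it does not see. Hall's condition holds: a nonempty set
of at most $N-d$ edges has at least $N-d$ candidates, and for a set of more than $d$ edges all $N$
edges are candidates.

This partitions $F$ into at most $|K|+\max\{|E_1|,|E_2|\}\le k$ sets of size at most two that are
independent in the conflict graph. By Lemma~\ref{lem:ert}, $F$ is colorable from its lists, a
contradiction.
\end{proof}

\section{Remarks}

\emph{Small genus.} We have not computed $k_0$, and it cannot be omitted from
Theorem~\ref{thm:surf}. In the plane, $K_2+P_4$ has maximum degree five and needs ten colors. In the
projective plane, $K_4$ has an embedding with three quadrangular faces. Placing a vertex in each
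face gives $K_4+\overline{K_3}$, which has maximum degree six and $18$ edges that pairwise see each
other. Theorem~\ref{thm:surf} shows that $2D-1$ colors suffice on every surface once
$D\ge3g+O(1)$. The exact threshold for small positive $g$ remains open.

\emph{Correspondence colorings.} Our proofs use Hall's theorem, even cycles and the graph
polynomial, none of which carries over directly to correspondence colorings. We do not know whether
Theorem~\ref{thm:main} holds in that setting.

\end{document}
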